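\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate,geometry}
\usepackage[colorlinks]{hyperref}

\newcommand{\bC}{\mathbb{C}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bV}{\mathbb{V}}
\newcommand{\bW}{\mathbb{W}}
\newcommand{\bI}{\mathbb{I}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\ii}{\sqrt{-1}}
\newcommand{\Sp}{\mathrm{Sp}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\begin{document}

\title{Non-motivic Hodge Structures on Clemens Manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $X$ be a smooth quintic threefold. Contracting two or more disjoint $(-1,-1)$-curves in $X$ and smoothing the resulting nodes gives a non-K\"ahler manifold $Y$, called a Clemens manifold. Its third cohomology is known to be a polarized Hodge structure. We prove that if at least two of the curves are lines and $Y$ is very general, then this Hodge structure does not occur in the cohomology of any smooth projective variety, even after a Tate twist. Moreover, no open part of the family of these Hodge structures is induced from a variation of Hodge structure on an algebraic variety.
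\end{abstract}

\tableofcontents

\section{Introduction and main results}

Let $X$ be a smooth projective threefold with $K_X\cong\cO_X$ and $H^1(X,\cO_X)=0$. A $(-1,-1)$-curve in $X$ is a smooth rational curve with normal bundle $\cO(-1)^{\oplus2}$. We call disjoint $(-1,-1)$-curves $C_1,\dots,C_r$ \emph{admissible} if $\sum_i m_i[C_i]=0$ for some rational numbers $m_i$, none of them zero. The nodal space $\bar X$ obtained by contracting admissible curves can be smoothed \cite{Fri86,Kaw92,Ran92,Tia92}. When the curves span $H^4(X;\bQ)$, a smoothing $Y$ has $b_2(Y)=0$ and is called a Clemens manifold. Reid \cite{Rei87} proposed that these non-K\"ahler manifolds should link the moduli spaces of projective Calabi--Yau threefolds.

From the point of view of Hodge theory, $Y$ behaves much like a projective variety. Friedman \cite{Fri19} showed that $H^3(Y)$ is a pure Hodge structure for general $Y$. Li \cite{Li22} showed that for small smoothings it is pure and is polarized by the cup product, and Chen \cite{Che24} and Lee \cite{Lee24} extended this to other degenerations. These results leave open whether the Hodge structures so obtained are new. Say that a rational Hodge structure is \emph{of geometric origin}, or motivic, if it embeds in $H^k(V;\bQ)(m)$ for some smooth complex projective variety $V$ and some integers $k,m$. Is $H^3(Y;\bQ)$ of geometric origin?

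Grothendieck \cite[p.~300]{Gro69} remarked that polarizability was the only intrinsic necessary condition known for geometric origin. Polarized Hodge structures that are not of geometric origin do exist, because the geometric ones lie in countably many families satisfying Griffiths transversality. That argument says nothing here, since the Hodge structures $H^3(Y)$ themselves form a maximal family satisfying Griffiths transversality, just as those of a projective Calabi--Yau threefold do. Kreutz \cite{Kre23} has proposed a further necessary condition, but it is conjectural, and it only excludes Hodge filtrations defined over fields of small transcendence degree.

We answer the question in the negative for the most basic Clemens manifolds.

\begin{thm}\label{thm-main}
Let $X\subset\bP^4$ be a smooth quintic, and let $C_1,\dots,C_r$ be disjoint $(-1,-1)$-curves in $X$, at least two of which are lines. If $Y$ is a very general small smoothing of $\bar X$, then the polarized Hodge structure $H^3(Y;\bQ)$ is not of geometric origin.
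\end{thm}

Such a $Y$ is diffeomorphic to the connected sum of $101+r$ copies of $S^3\times S^3$ \cite{Fri91}. The $2875$ lines on a general quintic are disjoint $(-1,-1)$-curves \cite{Kat86}, so the theorem applies to any two or more of them.

Let $\{Y_s\}_{s\in S}$ be the Kuranishi family of $\bar X$, and let $S^*\subset S$ be the locus of smooth fibres. Call a subset of $S$ \emph{thin} if it lies in a countable union of proper closed analytic subsets; ``very general'' means outside a thin set. Smooth projective varieties fall into countably many algebraic families. Hence Theorem \ref{thm-main} follows from the next statement, in which the variation is not assumed to come from geometry.

\begin{thm}\label{thm-precise}
Let $X$ and $C_1,\dots,C_r$ be as in Theorem \ref{thm-main}. Let $\bW$ be any polarizable integral variation of Hodge structure on a smooth quasi-projective variety. Then the set of $s\in S^*$ for which $H^3(Y_s;\bQ)$ is isomorphic to a sub-Hodge structure of a fibre of $\bW_\bQ$ is thin.
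\end{thm}

The proof has two parts. First, we show that if the conclusion fails for one admissible configuration, then it also fails after deforming the configuration, and after discarding some of its curves. This uses the polarization, the definability of period maps \cite{BKT20}, and limiting mixed Hodge structures. It lets us replace the quintic by a small resolution of a determinantal quintic, which is fibred in plane cubics over $\bP^2$, and contract only two lines lying in fibres.

The resulting smoothings $Z$ are still fibred in curves of genus one, but the fibre $F$ is now homologous to zero. The Jacobian fibration $J$ of $Z$ is nevertheless projective. The key observation is that the periods of $J$ are the periods of $Z$ together with one more function, the integral of the holomorphic $3$-form over a chain bounded by $F$. The relevant variations for $Z$ and $J$ then have ranks $140$ and $142$. If both were algebraic, their monodromy groups would be independent, and the linear relations among their periods would contradict the Ax--Schanuel theorem of Bakker and Tsimerman \cite{BT19}.

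\section{Data of the period map}

In this section $C_1,\dots,C_r$ is any admissible configuration in a projective Calabi--Yau threefold $X$. The curves need not span $H^4(X)$. Let $\rho$ be the dimension of the space of linear relations among the $[C_i]$, and put $n=h^{2,1}(X)+\rho$.

\begin{thm}[\cite{Fri86,Kaw92,Ran92,Tia92}]
The Kuranishi space $S$ of $\bar X$ is smooth of dimension $n$. Near the $i$-th node the family has the form $x_1^2+\dots+x_4^2=t_i(s)$. The differentials $dt_i$ at $0$ are nonzero and span a space of dimension $\rho$. The locus $\{t_1=\dots=t_r=0\}$ is the Kuranishi space of $X$.
\end{thm}

We take $S$ to be a small polydisc, so that $S^*=\{\prod_it_i\ne0\}$. Two standard facts will be used freely. A $(-1,-1)$-curve persists under small deformations and can be contracted in families \cite[\S11.4]{KM92}. A Kuranishi family is versal at all nearby points \cite{Bin80}.

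Put $H=H^3(Y_s;\bQ)$ for $s\in S^*$, with cup product $\la\cdot,\cdot\ra$, and identify $3$-cycles with their Poincar\'e duals. Let $\delta_i\in H$ be the vanishing spheres and $W$ their span, which is isotropic. Let $X^\circ$ be the complement of tubular neighbourhoods of the $C_i$. Then $Y_s$ is obtained from $X^\circ$ by attaching $r$ copies of $S^3\times D^3$. By the exact sequences of the pairs $(Y_s,X^\circ)$ and $(X,X^\circ)$, the space $H_3(X^\circ;\bQ)$ maps isomorphically to $W^\perp$, and maps onto $H_3(X;\bQ)$ with kernel $W$. Thus
\begin{equation}\label{eq-surgery}
W^\perp/W\cong H^3(X;\bQ),\qquad \dim W=\rho,\qquad \dim H=2n+2.
\end{equation}

Let $\Omega_s$ be a generator of the relative dualizing sheaf, and put $z_i=\la\Omega_s,\delta_i\ra$. Integration in the local model shows that $z_i$ is $t_i$ times a holomorphic unit. On the universal cover of $S^*$ we have
\begin{equation}\label{eq-log}
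[\Omega_s]=\Psi(s)-\frac1{2\pi\ii}\sum_i z_i\log z_i\cdot\delta_i,
\end{equation}
where $\Psi:S\to H_\bC$ is holomorphic (see \cite{LLW18} for projective smoothings). Indeed, the Picard--Lefschetz formula $\gamma\mapsto\gamma+\la\gamma,\delta_i\ra\delta_i$ shows that $\Psi$ is single valued. It is also bounded: for bounded $\arg t_i$, the part of a standard cycle within distance $\epsilon$ of a node contributes $O(\epsilon^2)$ to its period.

The next proposition is the theorem of Li \cite{Li22}, in the form we need when there are several smoothing parameters. As in his proof, the logarithmic terms control the directions of the vanishing cycles, and the Hodge--Riemann relations of $X$ control the rest.

\begin{prop}\label{prop-pol}
After shrinking $S$, the groups $H^3(Y_s)$, $s\in S^*$, form a polarized variation of Hodge structure with Hodge numbers $(1,n,n,1)$. The class $[\Omega_s]$ and its $n$ first derivatives form a basis of $F^2$.
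\end{prop}

\begin{proof}
Put $Q(u)=\ii\la u,\bar u\ra$. For $v\in\bC^{n+1}$ let $D_v=v_0+\sum_kv_k\,\partial/\partial s_k$ and $\lambda_i(v)=D_vz_i$. By \eqref{eq-log},
\begin{equation}\label{eq-deriv}
D_v[\Omega_s]=a(v)-\frac1{2\pi\ii}\sum_i\lambda_i(v)\log z_i\cdot\delta_i,
\end{equation}
where $a(v)$ is holomorphic on $S$ and $\la a(v),\delta_i\ra=\lambda_i(v)$. Hence
\begin{equation}\label{eq-Q}
Q(D_v[\Omega_s])=Q(a(v))+\frac1\pi\sum_i|\lambda_i(v)|^2\log|z_i|.
\end{equation}

Let $K$ be the common kernel of the $\lambda_i$ at $s=0$. By \eqref{eq-surgery} and local Torelli for $X$, the map $v\mapsto a(v)\bmod W$ identifies $K$ with $F^2H^3(X)$. So $Q(a(v))$ is negative definite on a hyperplane $K^-\subset K$. Let $K'$ be the sum of $K^-$ and a complement of $K$. It has dimension $n$. For a large constant $C$, the form $Q(a(v))-C\sum_i|\lambda_i(v)|^2$ is negative definite on $K'$ at $s=0$, and hence for all small $s$. Every $\log|z_i|$ tends to $-\infty$ as $s\to0$, so \eqref{eq-Q} is negative definite on $K'$ for all small $s\in S^*$. Since $Q([\Omega_s])>0$, the form \eqref{eq-Q} has signature $(1,n)$.

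The classes $D_v[\Omega_s]$ lie in $F^2$, which is isotropic for reasons of type. They therefore fill $F^2$. As $Q$ is nondegenerate on $F^2$, we get $F^2\cap\overline{F^2}=0$. Finally $F^3=\bC[\Omega_s]$, and $F^1=(F^3)^\perp$ by Serre duality. This gives the Hodge decomposition, the Hodge--Riemann relations and transversality.
\end{proof}

Let $D$ be the corresponding period domain, $\Gamma=\Sp(2n+2,\bZ)$, and $\varphi:S^*\to\Gamma\backslash D$ the period map. By an \emph{algebraic period map} we mean the period map $\psi:B\to\Gamma\backslash D$ of a variation of the same type on a smooth irreducible quasi-projective variety. Put $S(\psi)=\varphi^{-1}(\psi(B))$, and let $\bar B$ be a smooth compactification with simple normal crossing boundary.

\begin{lem}\label{lem-dich}
Either $S(\psi)$ lies in a proper closed analytic subset of $S$, or all of the following hold.
\begin{enumerate}[(i)]
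\item $S(\psi)$ contains a dense open subset of $S$.
\item On some ball $S_0\subset S^*$, the variation $H^3(Y_s)$ is the pullback of the variation on $B$ by a holomorphic map $g:S_0\to B$.
\item For each $p\in S$ there are holomorphic discs $\alpha:\Delta\to S$ and $\beta:\Delta\to\bar B$, with $\alpha(0)=p$, $\alpha(\Delta^*)\subset S^*$ and $\beta(\Delta^*)\subset B$, such that the two pulled back variations on $\Delta^*$ are isomorphic.
\end{enumerate}
\end{lem}

\begin{proof}
The set $R=\{(s,b):\varphi(s)=\psi(b)\}$ is closed and analytic in $S^*\times B$. By \cite{BKT20}, a period map on a product of discs and punctured discs is definable in $\mathbb R_{\rm an,exp}$ after shrinking the discs. Applying this on $\bar B$ and on a log resolution of $(S,S\setminus S^*)$, we see that $R$ is definable near every point of $S\times\bar B$. A locally definable set that is analytic in the complement of an analytic subset has analytic closure \cite[\S4]{PS09}. So $\bar R\subset S\times\bar B$ is analytic. It is proper over $S$, and its image is therefore analytic.

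If this image is not $S$, we are in the first case. Otherwise some irreducible component $R_1$ of $\bar R$ surjects onto $S$. Its projection is a submersion on a dense open subset of $R_1\cap R$. This gives (i), and a local section gives $g$ with $\psi g=\varphi$. Since $\Gamma$ is countable, the lifts of $\psi g$ and $\varphi$ to $D$ can be chosen equal, which gives (ii).

For (iii), take a disc in $R_1$ centred over $p$ whose punctured part lies in $R$. Again the two lifts to $D$ can be chosen equal. The two monodromies then differ by an element of the finite subgroup of $\Gamma$ fixing the lifted image pointwise, and they normalize this subgroup. So they agree after a finite base change.
\end{proof}

\begin{defn}
The configuration, or its Kuranishi space $S$, is of \emph{algebraic type} if $S(\psi)$ has nonempty interior for some algebraic period map $\psi$.
\end{defn}

By Lemma \ref{lem-dich}(i), this property is unaffected by shrinking $S$.

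\begin{lem}\label{lem-thin}
Suppose that $S$ is not of algebraic type, and let $\bW$ be as in Theorem \ref{thm-precise}. Then the set of $s$ for which $H^3(Y_s;\bQ)$ embeds in a fibre of $\bW_\bQ$ is thin.
\end{lem}

\begin{proof}
An embedding in the fibre at $b$ gives two rational Hodge tensors at $b$: a projector $e$ onto its image, and the form $q=\la e\,\cdot,e\,\cdot\ra$. By \cite{CDK95}, the triples $(b,e,q)$ lie on countably many algebraic varieties, finite over the base of $\bW$, along which $e$ and $q$ are flat Hodge tensors. Stratify these into smooth connected pieces. On a piece containing one of our triples, $e\bW_\bQ$ is a variation polarized by $q$.

Its monodromy preserves a lattice, so each of the countably many lattices in a fibre becomes invariant on a finite \'etale cover. Taking the lattices that are unimodular for $q$, we obtain countably many algebraic period maps $\psi$ such that the sets $S(\psi)$ cover the set in question. Now apply Lemma \ref{lem-dich}.
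\end{proof}

\begin{lem}\label{lem-deform}
Suppose that a fibre $Y_p$, $p\in S$, is the contraction of an admissible configuration with Kuranishi space $S'$. Then $S$ is of algebraic type if and only if $S'$ is.
\end{lem}

\begin{proof}
By versality at $p$, the family near $p$ is induced by a submersion $(S,p)\to(S',0)$. The claim follows from Lemma \ref{lem-dich}(i).
\end{proof}

\begin{lem}\label{lem-boundary}
Suppose that $C_1,\dots,C_q$ is also admissible, where $q<r$. If $C_1,\dots,C_r$ is of algebraic type, then so is $C_1,\dots,C_q$.
\end{lem}

\begin{proof}
Let $\{Y'_{s'}\}_{s'\in S'}$ be the Kuranishi family for the smaller configuration. Contracting the remaining curves in this family gives a map $\iota:S'\to S$ with $z_j\circ\iota=0$ for $j>q$. Fix $s'\in S'^*$ and put $p=\iota(s')$. Choose $\psi$ such that $S(\psi)$ has interior points. After a finite \'etale cover of $B$, we may assume that its local monodromies are unipotent. Take $\alpha$ and $\beta$ as in Lemma \ref{lem-dich}(iii). We compute the weight three graded piece $\mathrm{Gr}_3$ of their common limiting mixed Hodge structure in two ways.

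Along $\alpha$, the function $z_i$ is a unit for $i\le q$, and $z_j$ vanishes to some order $e_j>0$ for $j>q$. The logarithm of the monodromy is $N=-\sum_{j>q}e_j\la\cdot,\delta_j\ra\delta_j$. Its image is the span $W'$ of the $\delta_j$ with $j>q$, and $N^2=0$. As in \eqref{eq-surgery},
\[
\mathrm{Gr}_3=W'^\perp/W'\cong H^3(Y'_{s'};\bQ).
\]
We claim that this is an isomorphism of Hodge structures. Let $\tau$ be the coordinate on $\Delta$. By \eqref{eq-deriv}, the vectors
\[
\exp\Big(-\frac{\log\tau}{2\pi\ii}N\Big)\,(D_v[\Omega])(\alpha(\tau))
\]
extend holomorphically to $\tau=0$, where they lie in $F^2_{\lim}$. If $v\in\bC\oplus d\iota(T_{s'}S')$, then $\lambda_j(v)$ vanishes at $p$ for $j>q$, so the limit lies in $W'^\perp$. Its pairing with a cycle avoiding the nodes of $Y_p$ is the corresponding derivative of a period of $Y'_{s'}$. By Proposition \ref{prop-pol}, $F^2\mathrm{Gr}_3$ contains $F^2H^3(Y'_{s'})$, and likewise for $F^3$. Equality follows by dimension, and $F^1=(F^3)^\perp$ on both sides. This proves the claim.

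Along $\beta$, the weight filtration depends only on the stratum of $\bar B$ containing $\beta(0)$, and the local monodromies act trivially on its graded pieces \cite{CK82}. The pieces $\mathrm{Gr}_3$ form a polarized integral variation on that stratum \cite{Sch73,CKS86}. Thus every $H^3(Y'_{s'};\bQ)$ is a fibre of one of finitely many variations on smooth quasi-projective varieties. Since $S'^*$ is not thin, Lemma \ref{lem-thin} shows that $S'$ is of algebraic type.
\end{proof}

We end this section with two facts about variations of Calabi--Yau type.

\begin{lem}\label{lem-rank}
Consider a polarized variation with Hodge numbers $(1,m,m,1)$. If the differential of the line $F^3$ has rank $k\ge m-1$ at a point, then the period map has rank at most $m$ there.
\end{lem}

\begin{proof}
The derivative of the period map in a direction $v$ is determined by $a_v:H^{3,0}\to H^{2,1}$ and the symmetric map $b_v:H^{2,1}\to H^{1,2}$. Flatness gives $b_va_w=b_wa_v$. So if $a_v=0$, then $b_v$ kills the $k$-dimensional span of the images of the $a_w$. Such $b_v$ lie in a space of dimension $m-k$, because $m-k\le1$.
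\end{proof}

\begin{lem}\label{lem-mono}
Suppose that $\rho=1$ and that $S(\psi)$ has nonempty interior. Then the monodromy of $\psi$ is Zariski dense in $\Sp(2n+2,\bC)$. Moreover the classes $[\Omega_s]$, for $s$ in any ball of $S^*$, span $H_\bC$.
\end{lem}

\begin{proof}
Let $\bV$ be the variation on $B$. After a finite \'etale cover, the Zariski closure $G$ of its monodromy is connected. By Lemma \ref{lem-dich}(iii) with $p=0$, the Lie algebra of $G$ contains a real nilpotent operator of rank one.

By \cite[1.13]{Del87}, $\bV_\bC$ is a direct sum of complex subvariations that are irreducible as local systems. Let $\bV_1$ be the one containing $F^3$. By Lemma \ref{lem-dich}(ii) and Proposition \ref{prop-pol}, it contains $F^2$. So either $\bV_\bC=\bV_1$ or $\bV_\bC=\bV_1\oplus\overline{\bV_1}$. In the second case every real element of the Lie algebra has even rank, which is false. Thus $G$ is a connected irreducible subgroup of $\Sp$ containing a transvection, and such a subgroup is all of $\Sp$ \cite[Theorem 1.4]{Kat90}.

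By Lemma \ref{lem-rank}, a lift of $\psi$ has constant rank $n$ near $g(S_0)$, so locally it has the same image as a lift of $\varphi$. A linear form killing all $[\Omega_s]$ therefore kills $F^3$ on an open subset of the universal cover of $B$, hence on all of it. By irreducibility this form is zero.
\end{proof}

\section{Data of a genus one fibration}\label{sec-fib}

We use one of the determinantal splittings of the quintic introduced in \cite{CDLS88}. Fix general triples $a=(a_0,a_1,a_2)$ and $b=(b_0,b_1,b_2)$ of linear forms on $\bP^4$, and set
\[
P=\{(x,y)\in\bP^4\times\bP^2:\ y\cdot a(x)=y\cdot b(x)=0\}.
\]
This is a bundle of planes $P_y\subset\bP^4$ over $\bP^2$. The map $P\to\bP^4$ is the blowup of the cubic scroll $\Pi$ on which $a(x)$ and $b(x)$ are proportional. Let $h_1$ and $h_2$ be the hyperplane classes of $\bP^4$ and $\bP^2$. Let $A$ be the vector space of triples of cubic forms, and for $c\in A$ put
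\[
X_c=\{(x,y)\in P:\ y\cdot c(x)=0\}\in|3h_1+h_2|=|-K_P|.
\]
A smooth $X_c$ is a Calabi--Yau threefold, and $h_1,h_2$ span its $H^2$ by the Lefschetz theorem. Let $f:X_c\to\bP^2$ be the projection and $F$ a smooth fibre, which is a plane cubic. Every line $L$ contained in a fibre satisfies $3[L]=[F]$.

Let $\Lambda_0$ be the four-dimensional variety of lines in the planes $P_y$, and let
\[
\Lambda=\{(c,L)\in A\times\Lambda_0:\ L\subset X_c\}.
\]
This is a vector bundle over $\Lambda_0$, so it is smooth and irreducible, and $\dim\Lambda=\dim A$. If $(c,L)\in\Lambda$ and $X_c$ is smooth, there is an exact sequence
\begin{equation}\label{eq-normal}
0\to N_{L/X_c}\to N_{L/P}=\cO(1)\oplus\cO\oplus\cO\to\cO(3)\to0.
\end{equation}

\begin{lem}\label{lem-X}
For general $c$, the threefold $X_c$ is smooth and has the following properties.
\begin{enumerate}[(i)]
\item All fibres of $f$ are integral cubics, except for $204$ fibres, each the union of a line $L_k$ and a smooth conic. The $L_k$ are $(-1,-1)$-curves.
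\item The map $X_c\to\bP^4$ is a small resolution of a quintic with $34$ nodes. Its exceptional curves $E_j$ are homologous $(-1,-1)$-curves, disjoint from all the $L_k$.
\end{enumerate}
\end{lem}

\begin{proof}
Smoothness is Bertini's theorem. Products of three linear forms have codimension three among ternary cubics, so they do not occur over $\bP^2$. The lines in fibres are the zeros of a general section of a globally generated bundle of rank four on $\Lambda_0$. These zeros are reduced, so $H^0(N_{L/X_c})=0$ and the lines have type $(-1,-1)$.

To count them, let $\zeta$ be the class of the tautological quotient line bundle on $\Lambda_0$. Then $\zeta^3+2h_2\zeta^2+3h_2^2\zeta=0$ and $h_2^2\zeta^2=1$, and the top Chern number of our bundle is
\[
(34h_2^2+21h_2\zeta+9\zeta^2)(18h_2^2+13h_2\zeta+3\zeta^2)=204.
\]

The image of $X_c$ in $\bP^4$ is the quintic $\det(a,b,c)=0$. For general $c$ the matrix $(a,b,c)$ is transverse to the locus of matrices of rank one. By Porteous' formula it meets this locus in $7^2-5\cdot3=34$ points. These are nodes, and $X_c$ maps isomorphically to the quintic away from them. The curves $E_j$ over them satisfy $h_1\cdot E_j=0$ and $h_2\cdot E_j=1$.

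Finally, a general line $\ell\subset P_y$ meets $\Pi$ in finitely many points $x$. As $c$ varies subject to $y\cdot c|_\ell=0$, the vector $c(x)$ takes all values in the plane $y^\perp$. So in general it is not on the line spanned by $a(x)$ and $b(x)$. Hence the pairs $(c,L)$ for which $L$ passes through a point of rank one form a proper closed subset of $\Lambda$, which cannot dominate $A$.
\end{proof}

Applying \eqref{eq-surgery} to the $E_j$ gives $h^{2,1}(X_c)=101-33=68$.

Choose two of the lines, say $L_1$ and $L_2$. They form an admissible configuration with $\rho=1$ and $n=69$. For the rest of this section, $S$ is the Kuranishi space of their contraction $\bar X_c$, and we write $Z_s$ for its fibres. Thus $b_3(Z_s)=140$ for $s\in S^*$.

The map $f$ factors through $\bar X_c$. We have $H^2(\bar X_c,\cO)=0$, and $H^1(\bar X_c,f^*\cO(1))=0$ because $R^1f_*\cO=\cO(-3)$. So $f^*\cO(1)$ and its sections extend over $S$, and we obtain flat maps $f_s:Z_s\to\bP^2$. Their fibres are reduced curves of arithmetic genus one. Let $U_s\subset\bP^2$ be the set over which they are integral. The complement of the union of the $U_s$ in $\bP^2\times S$ is analytic and finite over $S$.

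Over this union, a local section through smooth points of the fibres puts the family in Weierstrass form
\[
v^2=4u^3-g_2u-g_3,\qquad \Omega_s=\frac{du}{v}\wedge\kappa,
\]
where $\kappa$ is a local generator of $K_{\bP^2}$. Changing the section changes the identification by a translation. So $g_2$ and $g_3$ define sections of $K_{\bP^2}^{-4}$ and $K_{\bP^2}^{-6}$, which extend to $\bP^2\times S$ by Hartogs' theorem. We get a holomorphic map
\[
j=(g_2,g_3):S\to \mathcal W:=H^0(\bP^2,\cO(12))\times H^0(\bP^2,\cO(18)).
\]
For $w\in\mathcal W$, let $J_w$ be the projective Weierstrass threefold, with its $3$-form $\Omega_{J_w}$. As in Kodaira's theory of elliptic surfaces \cite{Kod63}, $Z_s$ and $J_{j(s)}$ are locally isomorphic over $U_s$. The local isomorphisms preserve the $3$-forms and differ by translations.

Fix $s\in S^*$ and drop it from the notation. Let $Z_U$ and $J_U$ be the preimages of $U$, and let $F\subset Z$ be the fibre over a fixed general point $y$. Since $[F]=3[L_1]$ in $X_c$, the curve $F$ is rationally homologous to zero in $Z$. Hence $\dim H^3(Z,F;\bQ)=141$. The form $\Omega$ defines a class in $H^3(Z,F;\bC)$. A superscript $-$ will denote the anti-invariant part for the involution $v\mapsto-v$ of $J$.

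\begin{lem}\label{lem-compare}
\begin{enumerate}[(i)]
\item There is a natural injection $\theta:H^3(Z,F;\bQ)\to H^3(J_U;\bQ)^-$ with $\theta[\Omega]=[\Omega_J]$.
\item The image $I$ of $H^3_c(J_U;\bQ)^-\to H^3(J_U;\bQ)^-$ has dimension at most $142$.
\end{enumerate}
\end{lem}

\begin{proof}
Translations act trivially on the cohomology of the fibres. So $Z_U$ and $J_U$ have the same direct image sheaves on $U$, namely $\bQ$, $\cR$ and $\bQ$ in degrees $0$, $1$ and $2$. The involution acts by $-1$ on $\cR$ and trivially on the other two. Therefore $H^3(J_U)^-=H^2(U,\cR)$, and similarly with compact supports.

(i) The Leray spectral sequence of the pair $(Z_U,F)$ has $E_2^{p,2}=H^p(U,y;\bQ)$. This vanishes for $p=0,1$, since $U$ is the complement of a finite set in $\bP^2$. We get an exact sequence
\[
H^3(U)\to H^3(Z_U,F)\to H^2(U,\cR).
\]
Let $\theta$ be restriction to $Z_U$ followed by the second map. Restriction is injective, because $Z\setminus Z_U$ has real codimension four. Suppose that a class on $Z$ restricts to $f^*\xi$ with $\xi\in H^3(U)$. Over a small ball around each deleted point, $f$ has a section, so $\xi$ vanishes on the boundary of that ball. These spheres generate $H_3(U)$, so $\xi=0$. Thus $\theta$ is injective.

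To compare the two forms, triangulate $U$ compatibly with a stratification for $\cR$, with $y$ as a vertex. Take the triangulation so fine that $Z$ and $J$ are isomorphic over a neighbourhood of each simplex. The filtration by preimages of skeleta gives the Leray spectral sequence. Both $3$-forms vanish on chains over the $1$-skeleton, because they are divisible by $\kappa$. Their classes in $H^2(U,\cR)$ are therefore represented by the cochains that assign to a $2$-simplex $\sigma$ the class of the form in $H^3(f^{-1}\sigma,f^{-1}\partial\sigma)$. The local isomorphisms identify these two cochains.

(ii) Consider the Leray spectral sequences of $Z_U$ with and without compact supports. The kernel $K$ of $d_2:H^2_c(U,\cR)\to H^4_c(U)=\bQ$ has codimension at most one, and its elements lift to $H^3_c(Z_U)$. The natural map
\[
K\to H^2(U,\cR)/d_2H^0(U,\bQ)
\]
is induced on graded pieces by $H^3_c(Z_U)\to H^3(Z_U)$. The latter factors through $H^3(Z)$, so its rank is at most $140$. Hence $\dim I\le140+1+1$.
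\end{proof}

The space $I$ is part of an algebraic variation. Indeed, deleting a curve from a smooth threefold does not change the image of $H^3_c\to H^3$. So $I$ is the value at $w=j(s)$ of
\[
\bI_w=\mathrm{Im}\big(H^3_c(J_w^{\rm reg};\bQ)\to H^3(J_w^{\rm reg};\bQ)\big)^-.
\]
This is a subquotient of $H^3$ of a resolution of $J_w$. On a dense Zariski open subset of the Zariski closure of $j(S)$, these spaces form a polarizable integral variation $\bI$ of weight three.

For $w=j(s)$, the form $\Omega_J$ has the same $L^2$ norm as $\Omega$, so it extends holomorphically to a resolution. Its class restricts to zero on the exceptional set, which has dimension at most two, and therefore it lies in $\bI_{w}\otimes\bC$. Since $J$ is normal and $\Omega_J$ generates its dualizing sheaf, we have $F^3\bI_w=\bC[\Omega_J]$.

\section{Proof of Theorem \ref{thm-precise}}

We first show that the family $\{Z_s\}$ is not of algebraic type. We need the following lemma, whose proof is given at the end of the section.

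\begin{lem}\label{lem-extra}
For general $c$, the lines $L_1,L_2$ can be chosen with the following property. If $\Theta_s$ is a rational chain in $Z_s$ with boundary $F$, varying continuously with $s$, then $\int_{\Theta_s}\Omega_s$ is not a constant complex linear combination of periods of $\Omega_s$.
\end{lem}

We use the Ax--Schanuel theorem in the following form.

\begin{thm}[{\cite[Theorem 1.1]{BT19}}]\label{thm-AS}
Consider a polarized integral variation on a smooth irreducible quasi-projective variety $\Sigma$. Suppose that the Zariski closure $G$ of its monodromy is connected. Let $\check D$ be the $G(\bC)$-orbit of a Hodge flag, and $\Phi$ a local lift of the period map to $\check D$. Let $\mathcal V\subset\check D$ be an irreducible algebraic subvariety, and $\Xi$ an irreducible component of $\Phi^{-1}(\mathcal V)$. If
\[
\mathrm{codim}_\Sigma\,\Xi<\mathrm{codim}_{\check D}\,\mathcal V,
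\]
then $\Xi$ is not Zariski dense in $\Sigma$.
\end{thm}

\begin{prop}\label{prop-ell}
For $c,L_1,L_2$ as in Lemma \ref{lem-extra}, the configuration $(X_c;L_1,L_2)$ is not of algebraic type.
\end{prop}

\begin{proof}
Suppose that it is, and take $g:S_0\to B$ as in Lemma \ref{lem-dich}(ii). Let $\Sigma$ be the Zariski closure of $(g,j)(S_0)$ in $B\times\mathcal W$. It is irreducible, and the image of every smaller ball is still Zariski dense in it. We may thus pass to a Zariski open subset and a finite \'etale cover of $\Sigma$, replacing $S_0$ by a smaller ball each time.

In this way we arrange the following. The variety $\Sigma$ is smooth and carries both $\bI$ and the variation $\bV$ pulled back from $B$. The algebraic monodromy group $G$ of $\bV\oplus\bI$ is connected. The period map of $\bV\oplus\bI$ has constant rank; this is possible because its differential is algebraic. Finally, the direct image sheaves on $S$ that occur in Lemma \ref{lem-compare} are constructible, so we may assume that they are constant on $S_0$. Then $\theta$ is flat over $S_0$. We regard $S_0$ as a submanifold of a ball in $\Sigma$.

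\medskip\noindent
\emph{The variation $\bI$.} By Lemma \ref{lem-mono}, the classes $[\Omega_s]$, $s\in S_0$, span $H^3(Z;\bC)$. By Lemma \ref{lem-extra}, they then span $H^3(Z,F;\bC)$. So by Lemma \ref{lem-compare}(i), the lines $F^3\bI$ along $S_0$ span the image of $\theta$, which has dimension $141$.

Decompose $\bI_\bC$ into irreducible complex subvariations, and let $\bI_1$ be the one containing $F^3$. Then $141\le\mathrm{rk}\,\bI_1\le\mathrm{rk}\,\bI\le142$. So $\bI_1$ meets its conjugate, and hence equals it. A real Hodge structure of weight three has even rank. Therefore $\bI_\bC=\bI_1$ is irreducible of rank $142$, with Hodge numbers $(1,70,70,1)$.

\medskip\noindent
\emph{The monodromy.} By Lemma \ref{lem-mono}, the reductive group $G$ surjects onto $\Sp(\bV_\bC)$. So its Lie algebra has an ideal $\mathfrak s$ mapping isomorphically to $\mathfrak{sp}_{140}$. The irreducible $G$-module $\bI_\bC$ is a sum of copies of a single irreducible $\mathfrak s$-module, whose dimension must divide $142$. The only nontrivial irreducible module of dimension at most $142$ is the standard one, and $140$ does not divide $142$. Thus $\mathfrak s$ acts trivially on $\bI_\bC$. It follows that
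\[
G=\Sp(\bV_\bC)\times G',\qquad \check D=\check D_\bV\times\check D_\bI,
\]
where $\check D_\bV$ is the full compact dual of the period domain of $\bV$.

\medskip\noindent
\emph{The relation between the periods.} Choose a flat linear map $\sigma:\bI_\bC\to\bV_\bC$ on our ball such that $\sigma\theta$ is the natural map $H^3(Z,F)\to H^3(Z)$. Let $\mathcal V\subset\check D$ be the closure of the set of pairs of flags satisfying
\[
\sigma(F^3\bI)=F^3\bV.
\]
This set lies over the open subset of $\check D_\bI$ on which $\sigma(F^3)\ne0$. Its fibres consist of the flags with a prescribed line in $\bC^{140}$. So $\mathcal V$ is irreducible of codimension $139$, and $\Phi(S_0)\subset\mathcal V$ by Lemma \ref{lem-compare}(i).

By Proposition \ref{prop-pol}, the line $F^3\bV$ varies with rank $69$ along $S_0$. Applying $\sigma$, we see that the same holds for $F^3\bI$. By Lemma \ref{lem-rank}, the period maps of $\bV$ and $\bI$ have ranks at most $69$ and $70$. So $\Phi$ has constant rank at most $139$, while $\Phi(S_0)$ has dimension $69$. Locally, the union of the fibres of $\Phi$ through $S_0$ is therefore a submanifold of codimension at most $70$, contained in $\Phi^{-1}(\mathcal V)$.

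Since $70<139$, Theorem \ref{thm-AS} shows that $S_0$ is not Zariski dense in $\Sigma$. This contradicts the definition of $\Sigma$.
\end{proof}

We can now prove Theorem \ref{thm-precise}. Suppose that it fails for $(X;C_1,\dots,C_r)$. By Lemma \ref{lem-thin}, this configuration is of algebraic type. By Lemma \ref{lem-boundary}, so is the configuration formed by two of its lines.

Let $\mathcal T$ be the space of smooth quintics with an ordered pair of disjoint lines of type $(-1,-1)$. It is Zariski open in a projective bundle over the space of pairs of disjoint lines in $\bP^4$, so it is connected. By Lemma \ref{lem-deform}, being of algebraic type is locally constant on $\mathcal T$. Hence every member of $\mathcal T$ is of algebraic type.

Take $c,L_1,L_2$ as in Lemma \ref{lem-extra}. By Lemma \ref{lem-X}, the configuration
\[
(X_c;L_1,L_2,E_1,\dots,E_{34})
\]
is admissible. The images of $L_1$ and $L_2$ are disjoint lines of type $(-1,-1)$ in the smooth locus of the determinantal quintic, so they persist in nearby smooth quintics. Contracting them in these quintics shows that the Kuranishi family of this configuration contains contractions of members of $\mathcal T$. By Lemma \ref{lem-deform}, the configuration is of algebraic type. By Lemma \ref{lem-boundary}, so is $(X_c;L_1,L_2)$. This contradicts Proposition \ref{prop-ell}.

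\begin{rem}
The lines are needed only to reach the fibration of Section \ref{sec-fib}. We make no claim about configurations containing fewer than two lines. The argument also does not decide whether any particular fibre $Y_s$ has a Hodge structure of geometric origin.
\end{rem}

It remains to prove Lemma \ref{lem-extra}. We use the infinitesimal Abel--Jacobi map of Griffiths at a point where the family of lines ramifies over the parameter space. Ramification of this kind was used by Clemens \cite{Cle83} to detect nontrivial cycles.

\begin{proof}[Proof of Lemma \ref{lem-extra}]
Let $\Lambda^\circ\subset\Lambda$ be the connected open set on which $X_c$ is smooth, and let $\pi:\Lambda^\circ\to A$ be the projection. Normalize $\Omega$ on $X_c$ as a residue, and define
\[
\nu(c,L)=\int_\Theta\Omega,\qquad \partial\Theta=F-3L,
\]
where $\Theta$ is a rational chain. This is a multivalued holomorphic function on $\Lambda^\circ$, whose branches differ by periods. Moving $F$ along a path of fibres does not change it. We first show that $\nu$ is not a constant complex linear combination of periods on any open set.

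For $u\in A$, the derivative $\nabla_u\Omega$ lies in $F^2H^3(X_c)$, so the chain integral $\nu_u=\int_\Theta\nabla_u\Omega$ is defined. By Griffiths' theory of normal functions \cite[I, Ch.~12 and II, Ch.~7]{Voi02}, $\nu_u$ is holomorphic on $\Lambda^\circ$ and equals $\partial_u\nu$ where $\pi$ is \'etale. Moreover, for $v\in\ker d\pi=H^0(N_{L/X_c})$,
\begin{equation}\label{eq-AJ}
d\nu_u(v)=\pm3\,(v,o(u)).
\end{equation}
Here $o(u)\in H^1(N_{L/X_c})$ is the image of the Kodaira--Spencer class of $u$, and the pairing is Serre duality via $\bigwedge^2N_{L/X_c}\cong K_L$. The map $o$ is onto by \eqref{eq-normal}, because $A$ surjects onto $H^0(L,\cO(3))$ and $H^1(N_{L/P})=0$.

Suppose that $\nu$ is a combination of periods on an open set. By analytic continuation, every $\nu_u$ is then locally pulled back from $A$, everywhere on $\Lambda^\circ$. By \eqref{eq-AJ}, this forces $H^0(N_{L/X_c})=0$ at every point of $\Lambda^\circ$. So it suffices to find one point where this group is nonzero.

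Take $y=(1:0:0)$ general, and a line $\ell\subset P_y$ not contained in $\Pi$, cut out on $P_y$ by a linear form $m$. Put $L=\ell\times\{y\}$. The preimage of $\ell$ in $P$ consists of $L$ and finitely many curves that project to lines through $y$. Choose coordinates so that $\{y_1=0\}$ is not one of these lines. Consider the linear system
\[
y_0\,mq+y_1c_1+y_2c_2=0,
\]
where $q$ is any quadric, $c_1$ is any cubic, and $c_2$ is any cubic vanishing on $\ell$. Its base locus on $P$ is $L$, so a general member is smooth away from $L$. Along $L$, its normal derivative $\cO(1)\oplus\cO\oplus\cO\to\cO(3)$ is $(q,c_1,0)$. For general $q$ and $c_1$ this map is surjective, so the member is smooth. The last summand gives a nonzero section of $N_{L/X_c}$. This proves our assertion about $\nu$.

Now let $c$ be general. Each line $L_k$ gives a chain $\Theta_k$ and a function $\nu_k$ on the Kuranishi space of $X_c$, and no $\nu_k$ is a combination of periods. Since
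\[
2\nu_1=(\nu_1+\nu_2)+(\nu_1+\nu_3)-(\nu_2+\nu_3),
\]
we may renumber the lines so that $\nu_1+\nu_2$ is not a combination of periods. We contract $L_1$ and $L_2$.

Orient $\delta_i$ as the boundary of a complex normal ball to $L_i$. A general member of $|h_1|$ meets each $L_i$ transversely once, so $\delta_1+\delta_2=0$ and $z_2=-z_1$. Remove from $\Theta_1+\Theta_2$ its parts near the two lines, and cap off the resulting $2$-spheres by $3$-discs in $Z_s$. This gives a chain with boundary $2F$, which has the same intersection number $\pm3$ with $\delta_1$ and with $\delta_2$. By the Picard--Lefschetz formula, the integral $w(s)$ of $\Omega_s$ over this chain is single valued. By the local estimate used for \eqref{eq-log}, it extends holomorphically to $S$, and its restriction to $\{z_1=0\}$ is $\nu_1+\nu_2$.

Suppose that $w(s)=\la\Omega_s,\gamma\ra$ for a constant $\gamma\in H_\bC$. As $w$ has no logarithmic term, \eqref{eq-log} gives $\la\delta_1,\gamma\ra=0$. By \eqref{eq-surgery}, the restriction of $w$ to $\{z_1=0\}$ is then a combination of periods of $X_c$, contrary to our choice. Any chain with boundary $F$ differs from half of our chain by a cycle, so the lemma follows.
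\end{proof}

\end{document}
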